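\documentclass[a4paper,12pt]{amsart}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\D}{D}
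\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title[Spectral radii of autoequivalences]{Spectral radii of autoequivalences of surfaces and minimal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine which smooth projective surfaces and which smooth minimal threefolds have an autoequivalence acting on cohomology with spectral radius greater than $1$. For a minimal threefold, this happens exactly when the canonical morphism is not semismall, and we show that this condition is necessary in every dimension. For minimal threefolds of general type and weak Fano threefolds, we also compute the reductive part of the connected Zariski closure of the action on cohomology. It is a product of symplectic groups, whose rank is the number of divisors contracted to points. For surfaces, we obtain the analogue of Cantat's theorem sought by Mattei.
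\end{abstract}

\maketitle

\section{Introduction}

The categorical entropy $h_0(\varphi)$ of an autoequivalence $\varphi$ of the derived category $\D^b(X)$ of a smooth complex projective variety was defined in \cite{DHKK}. Kikuta and Takahashi \cite{KT} conjectured that it equals $\log\rho(\varphi^H)$, where $\varphi^H$ is the action on cohomology and $\rho$ is the spectral radius. Mattei \cite[Theorem 1.2]{Ma} found, in every birational class of surfaces, an autoequivalence with $h_0(\varphi)>0$ and $\rho(\varphi^H)=1$.

Positive categorical entropy therefore says nothing about the birational type of a surface. Positive topological entropy does: by Cantat \cite{Ca}, a surface with such an automorphism is birational to $\PP^2$ or to a $K3$, Enriques or abelian surface. Mattei proposed to look for an analogue of this theorem in the group
$$\Gamma(X):=\{\varphi^H \mid \varphi\in\Aut(\D^b(X))\}\subseteq \GL(H^*(X,\Q)).$$
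He treated the surfaces with $K\not\equiv0$, no minimal elliptic fibration, and finitely many $(-2)$-curves forming configurations of type $A$ \cite[Corollary 1.5]{Ma}. For these, Uehara \cite{Ue} had found generators of $\Aut(\D^b(X))$. More recently, Yoshida treated bielliptic surfaces \cite{Yo1} and varieties with finite Albanese morphism \cite{Yo2}: the latter have an autoequivalence of positive entropy exactly when they are not of general type.

\medskip

We show that the question can be answered without knowing generators. Assume that $K_X$ or $-K_X$ is semiample, and let
$$\pi:X\to Y$$
be the associated morphism with connected fibres. Recall that $\pi$ is \textit{semismall} if $\dim X\times_YX=\dim X$. Here is our first main result.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety with $K_X$ or $-K_X$ semiample.
\begin{enumerate}
\item If $\pi$ is semismall, then $\Gamma(X)$ has a unipotent subgroup of finite index. In particular $\rho(\varphi^H)=1$ for every autoequivalence $\varphi$.
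\item If $\pi$ is not semismall and $\dim X\le3$, then $\rho(\varphi^H)>1$ for some autoequivalence $\varphi$, and $\Gamma(X)$ contains a non-abelian free group.
\end{enumerate}
\end{theorem}

By abundance \cite{Ka92}, the theorem applies to all smooth threefolds with $K_X$ nef. In dimension three, $\pi$ is semismall if and only if it is birational and contracts no divisor to a point. Reid's description of compound Du Val points \cite[Section 5.3]{KM} then gives the following classification.

\begin{corollary}
A smooth projective threefold with nef canonical class has an autoequivalence with $\rho(\varphi^H)>1$ if and only if it is not of general type, or its canonical model has a singular point which is not compound Du Val.
\end{corollary}

When $\pi$ is birational we can describe the whole group $\Gamma(X)$, up to Zariski closure and unipotent radical.

\begin{theorem}\label{structure}
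Let $X$ be a smooth projective threefold with $K_X$ or $-K_X$ nef and big, and let $g$ be the number of prime divisors that $\pi$ contracts to points. Let $\mathbf G$ be the identity component of the Zariski closure of $\Gamma(X)$, and $\mathbf U$ its unipotent radical. Then
$$\mathbf G/\mathbf U\simeq \Sp_{2g_1}\times\dots\times\Sp_{2g_s},\qquad g_1+\dots+g_s=g,$$
and spherical twists generate a Zariski dense subgroup of this quotient. Every $\varphi^H$ has at most $g$ eigenvalues of modulus $>1$, counted with multiplicity, and some $\varphi^H$ has exactly $g$.
\end{theorem}

Our last result concerns arbitrary surfaces, with no assumption on the canonical class.

\begin{theorem}\label{surfaces}
A smooth projective surface $S$ has an autoequivalence with $\rho(\varphi^H)>1$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $K_S\equiv0$, or $S$ has a relatively minimal elliptic fibration;
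\item[(b)] $S$ has an automorphism of positive topological entropy;
\item[(c)] some divisor supported on $(-2)$-curves has positive self-intersection.
\end{enumerate}
Such a surface is relatively minimal elliptic, or is birational to $\PP^2$ or to a $K3$, Enriques or abelian surface.
\end{theorem}

Theorem \ref{main}(1) is proved in section \ref{secsemismall}, by applying the Hodge theory of de Cataldo and Migliorini to the Serre functor. Theorem \ref{main}(2) is proved in section \ref{secfib} when $\pi$ is not birational, using the relative Fourier-Mukai transforms of Bridgeland and Maciocia. The birational case is proved in section \ref{secbir}, together with Theorem \ref{structure}. Section \ref{secsurf} deals with surfaces.

We do not know how to remove the bound on the dimension in Theorem \ref{main}(2), and we leave this as a conjecture.

\begin{conjecture}
Theorem \ref{main}(2) holds in every dimension.
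\end{conjecture}

\subsection*{Notations}
We work over $\C$. Functors between derived categories are derived. We write $\ext^i$ for $\dim\Ext^i$, $\cH^i(G)$ for the cohomology sheaves of a complex $G$, and $[\mathrm{pt}]$ for the class of a point. For $\cP$ on $M\times X$ and $m\in M$, $\cP_m$ is the derived restriction to $\{m\}\times X$.

\section{Preliminaries}

\subsection{Action on cohomology}
Let $X$ be smooth projective of dimension $n$. We refer to \cite[Chapter 5]{Hu} for what follows. The Mukai vector is $v(G)=\ch(G)\sqrt{\td X}$. The Mukai pairing is
$$\langle v,w\rangle=\int_X v^\vee\cdot w\cdot\exp(c_1(X)/2),$$
where $v^\vee=\sum_k\sqrt{-1}^{\,k}v_k$ and $v_k$ is the component of degree $k$. We have $\chi(G,G')=\langle v(G),v(G')\rangle$.

The group $\Gamma(X)$ preserves this pairing and each subspace $\bigoplus_{p-q=j}H^{p,q}(X)$. It also preserves a lattice of full rank, the image of topological $K$-theory (see \cite[Section 2]{AT}). Autoequivalences commute with the Serre functor, so $\Gamma(X)$ commutes with multiplication by $\exp(K_X)$, and hence with the nilpotent operator
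$$N:=K_X\cup-.$$
This operator is skew-adjoint for the Mukai pairing.

\begin{lemma}\label{graded}
Suppose that $\varphi^H$ preserves the filtration by the subspaces $H^{\ge k}(X,\Q)$. Then the induced maps on the $H^k(X,\Q)$ preserve lattices, the Hodge decomposition and the Poincar\'e pairing, and they commute with $N$.
\end{lemma}

\begin{proof}
For $v\in H^{\ge k}$ and $w\in H^{\ge 2n-k}$ we have $\langle v,w\rangle=\sqrt{-1}^{\,k}\int v_kw_{2n-k}$. This gives the Poincar\'e pairing. The Hodge decomposition is preserved because both $p+q$ and $p-q$ are. The other two properties pass to the graded pieces.
\end{proof}

\subsection{Unipotent elements and spherical twists}
To prove Theorem \ref{main}(2), we will establish the following property:
\begin{equation}\label{star}
\Gamma(X)\text{ contains unipotent elements $u,u'$ with }\rho(uu')>1.
\end{equation}
It implies that $\Gamma(X)$ contains a non-abelian free group. Otherwise, by the Tits alternative \cite{Ti}, the identity component of the Zariski closure of $\Gamma(X)$ would be solvable. It contains $u$ and $u'$, and the unipotent elements of a connected solvable group form a subgroup, which contradicts $\rho(uu')>1$.

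An object $G$ is \textit{spherical} if $G\otimes\omega_X\simeq G$ and $\Ext^*(G,G)=\C\oplus\C[-n]$. Its twist $T_G$ is an autoequivalence \cite{ST}, and
$$T_G^H(w)=w-\langle v(G),w\rangle v(G).$$

\begin{lemma}\label{twospheres}
If a threefold $X$ has spherical objects $G,G'$ with $c:=\chi(G,G')\ne0$, then \eqref{star} holds.
\end{lemma}

\begin{proof}
We have $\chi(G,G)=\chi(G',G')=0$ and $\chi(G',G)=-c$. So both twists act unipotently, and $T_G^H(T_{G'}^H)^{-1}$ has trace $2+c^2$ on the plane spanned by $v(G)$ and $v(G')$.
\end{proof}

\subsection{A criterion for equivalences}
The next result is \cite[Theorem 6.1]{BM}, where it is stated for complete families of sheaves; see also \cite{BKR,Br02}. We need it for complexes, so we recall the argument.

\begin{theorem}\label{criterion}
Let $X$ be smooth projective and $M$ integral projective, both of dimension $n$. Let $\cP$ be a perfect complex on $M\times X$ such that:
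\begin{enumerate}
\item $\Ext^{<0}(\cP_m,\cP_{m'})=0$, and $\Hom(\cP_m,\cP_{m'})$ is $\C$ if $m=m'$ and $0$ otherwise;
\item the Kodaira-Spencer maps $T_mM\to\Ext^1(\cP_m,\cP_m)$ are injective;
\item $\cP_m\otimes\omega_X\simeq\cP_m$ for all $m$;
\item the set of pairs $(m,m')$ with $\Ext^*(\cP_m,\cP_{m'})\neq0$ has dimension at most $n+1$.
\end{enumerate}
Then $M$ is smooth and $\cP$ defines an equivalence $\Theta:\D^b(M)\to\D^b(X)$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the left adjoint of $\Theta$, so that $\Ext^i(\Psi\Theta\cO_m,\cO_{m'})=\Ext^i(\cP_m,\cP_{m'})$. By (1), (3) and Serre duality, this vanishes unless $0\le i\le n$. For $m\ne m'$ it vanishes unless $1\le i\le n-1$. Off the diagonal, the kernel of $\Psi\Theta$ thus has homological dimension at most $n-2$ and support of codimension at least $n-1$. It is zero there by the intersection theorem \cite[Corollary 5.5]{BM}.

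The counit $\Psi\Theta\cO_m\to\cO_m$ induces a bijection on $\Hom(-,\cO_m)$ and, by (2), an injection on $\Ext^1(-,\cO_m)$. Hence $\cH^0(\Psi\Theta\cO_m)=\cO_m$. By \cite[Corollary 5.6]{BM} and \cite{BI}, $M$ is smooth at $m$. Now $\Theta$ is an equivalence by \cite[Theorem 1.1]{Br99}.
\end{proof}

\section{Semismall canonical morphisms}\label{secsemismall}

We use the following theorem of de Cataldo and Migliorini.

\begin{theorem}[{\cite[Theorem 2.3.1]{dCM02}}]\label{lef}
Let $L$ be a semiample line bundle on a smooth projective variety, whose associated morphism is semismall. Then $c_1(L)$ satisfies the hard Lefschetz theorem and the Hodge-Riemann bilinear relations.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Apply Theorem \ref{lef} to $L=\pm K_X$. The Lefschetz decomposition gives
$$H^{\ge n+k}(X,\Q)=\sum_{j\ge\max(0,-k)}\ker N^{j+1}\cap\im N^{j+k}.$$
Since $\Gamma(X)$ commutes with $N$, it preserves this filtration. By Lemma \ref{graded}, its action on the graded pieces preserves the Lefschetz decomposition, the Hodge decomposition and the Hodge-Riemann forms. These forms are definite on each primitive $(p,q)$-part. The graded action is therefore bounded, and as it preserves a lattice, its image is finite. Its kernel consists of unipotent elements.
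\end{proof}

\section{Calabi-Yau fibrations}\label{secfib}

In this section we prove Theorem \ref{main}(2) when $\dim Y<\dim X$. The main step is the following.

\begin{proposition}\label{fibration}
Let $X$ be smooth projective of dimension $n\le3$. Let $p:X\to B$ be a surjective morphism with connected fibres onto a normal projective variety, with $d:=n-\dim B\in\{1,2\}$. Assume that $K_X\cdot C=0$ for every curve $C$ contracted by $p$. Then \eqref{star} holds.
\end{proposition}

The base may be singular or a point, and $p$ need not be flat. The two unipotent elements will come from line bundles on $X$ and on a dual fibration.

\begin{lemma}\label{trace}
Let $X\to B$ and $M\to B$ be surjective morphisms from smooth projective $n$-folds, with $d:=n-\dim B\ge1$. Let $\Theta:\D^b(M)\to\D^b(X)$ be an equivalence whose kernel $\cP$ is a sheaf on $M\times_BX$, flat over $M$. Assume that, for general $m$, $\cP_m$ has rank $r>0$ on the corresponding fibre of $X$. Then \eqref{star} holds.
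\end{lemma}

\begin{proof}
Choose ample classes $H$ on $X$ and $H'$ on $M$. Let $u$ and $u'$ be the actions on cohomology of $-\otimes H$ and $\Theta\circ(-\otimes H')\circ\Theta^{-1}$. Let $F\subseteq X$ and $F'\subseteq M$ be the fibres over a general point of $B$. The functor $\Theta$ identifies the objects supported on $F'$ with those supported on $F$. So the span $V$ of the Mukai vectors of the latter is stable under $u$ and $u'$. On $V$, we have $(\log u)^{d+1}=(\log u')^{d+1}=0$ and
$$(\log u)^dw=\Big(\int_XH^dw\Big)[\mathrm{pt}],\qquad (\log u')^dw=\Big(\int_MH'^d\,(\Theta^H)^{-1}w\Big)v(\cP_m).$$
The trace of $u^au'^a$ on $V$ is thus a polynomial in $a$, and the coefficient of $a^{2d}$ is
$$\frac1{d!^2}\int_XH^d\,v(\cP_m)\cdot\int_MH'^d\,v(\Theta^{-1}\cO_x),\qquad x\in F.$$
The first integral is $r\,H^d\cdot F$. Up to a shift, $\Theta^{-1}\cO_x$ is the dual of $\cP|_{M\times\{x\}}$. As $M\times_BX$ is smooth over $X$ near $x$, this restriction is the direct image of a perfect complex of rank $r$ on $F'$. So the second integral is $\pm r\,H'^d\cdot F'$. The trace is therefore unbounded, and $\rho(u^au'^a)>1$ for $a\gg0$.
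\end{proof}

\begin{lemma}\label{sheaves}
Let $(F,H)$ be a smooth polarized variety of dimension $d\in\{1,2\}$ with $K_F\equiv0$. There is a $d$-dimensional family of stable sheaves $\cE$ of positive rank on $F$ with
$$\chi(\cE)=1,\qquad \cE\otimes\omega_F\simeq\cE,\qquad \ext^1(\cE,\cE)=d.$$
Their Hilbert polynomial depends only on the deformation class of $(F,H)$.
\end{lemma}

\begin{proof}
Note first that a semistable sheaf with $\chi=1$ is stable, since its Hilbert polynomial has constant term $1$. For $d=1$, take the line bundles of degree $1$.

For $d=2$, let $q:\widetilde F\to F$ be the canonical cover, with deck group $\mu$, and put $h=q^*H$. If $\widetilde F$ is a $K3$ surface, let $\widetilde\cE$ be the ideal sheaf of a point. If $\widetilde F$ is abelian, let $\widetilde\cE$ be the Fourier transform of an ample line bundle on the dual surface, chosen so that $v(\widetilde\cE)=(h^2/2,-h,1)$. This is a simple semi-homogeneous bundle, so it is stable \cite{Mu78}. In both cases $\widetilde\cE$ moves in a two-dimensional family, $\chi(\widetilde\cE)=1$, and $v(\widetilde\cE)$ is isotropic and $\mu$-invariant.

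Put $\cE=q_*\widetilde\cE$. Then $q^*\cE=\bigoplus_{\gamma\in\mu}\gamma^*\widetilde\cE$ is semistable and $\chi(\cE)=1$, so $\cE$ is stable. This decomposition also shows that $\widetilde\cE\mapsto\cE$ is finite-to-one and that $\chi(\cE,\cE)=0$. The projection formula gives $\cE\otimes\omega_F\simeq\cE$, whence $\ext^1(\cE,\cE)=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibration}]
Fix a polarization on $X$, and a smooth dense open subset $B^\circ\subseteq B$ over which $p$ is smooth. Let $\mathcal M\to B$ be the relative moduli space \cite{Si} of semistable sheaves with the Hilbert polynomial given by Lemma \ref{sheaves}. It is projective. Since $\chi=1$, all these sheaves are stable and there is a universal sheaf (see \cite[Section 2.1]{BM}).

Tensoring by $\omega_X$ preserves Hilbert polynomials and stability on every fibre. So $\cE\otimes\omega_X\simeq\cE$ is equivalent to $\Hom(\cE,\cE\otimes\omega_X)\ne0$, which is a closed condition on $\mathcal M$. Inside this closed subset, consider the open set of sheaves lying on a fibre $F$ over $B^\circ$ and satisfying $\ext^1_F(\cE,\cE)\le d$. By Lemma \ref{sheaves}, all its fibres over $B^\circ$ have dimension exactly $d$. So it has an irreducible component of dimension $n$ dominating $B$. Let $M$ be the reduced closure of this component, and $\cP$ the universal sheaf on $M\times_BX$.

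We check the conditions of Theorem \ref{criterion}. Condition (1) follows from stability, and (3) holds by construction. For (2), take a tangent vector at $m$ inducing the trivial deformation $\cP_m\otimes\C[\epsilon]$ on $X$. Let $\partial\in T_bB$ be its image. For $a\in\mathfrak m_b$, the function $p^*a$ acts on this deformation both as $0$ and as $\epsilon\,\partial a$. So $\partial=0$. The vector then corresponds to a trivial deformation on the fibre, and is zero.

For (4), sheaves on different fibres are orthogonal, so it suffices that $\dim M\times_BM\le n+1$. This is clear if $n=1$ or if $B$ is a curve. If $B$ is a surface, the fibres of $M\to B$ are curves apart from finitely many surfaces, so it holds too. There remains the case $n=d=2$. There $\chi(\cP_m,\cP_{m'})=0$ and $\Hom=\Ext^2=0$ for $m\ne m'$, so the set in (4) is the diagonal.

Hence $M$ is smooth and $\cP$ defines an equivalence. We conclude by Lemma \ref{trace}.
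\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) when $\dim Y<\dim X$]
Proposition \ref{fibration} applies to $\pi$, unless $X$ is a threefold with $K_X\equiv0$. In that case the Albanese morphism is a fibre bundle with connected fibres \cite[Theorem 8.3]{Ka85}. If $h^1(\cO_X)\in\{1,2\}$, we apply Proposition \ref{fibration} to it. If $h^1(\cO_X)=3$, then $X$ is abelian and we apply Lemma \ref{trace} to the Poincar\'e bundle.

If $h^1(\cO_X)=0$, then $\chi(\cO_X)=0$ gives $h^3(\cO_X)=1+h^2(\cO_X)$. So $\omega_X$ is trivial and $h^2(\cO_X)=0$. All line bundles are then spherical, and Lemma \ref{twospheres} applies to $\cO_X$ and a sufficiently ample line bundle.
\end{proof}

\section{Crepant resolutions of threefolds}\label{secbir}

We now prove Theorem \ref{structure}. Throughout this section, $X$ is a smooth projective threefold and $L=\pm K_X$ is nef and big. By the base point free theorem, $\pi$ is birational, $K_Y$ is Cartier and $K_X=\pi^*K_Y$. In particular $\omega_X$ is trivial near each fibre of $\pi$.

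Let $E_1,\dots,E_g$ be the prime divisors contracted to points, and let $\mathsf E\subseteq H^2(X,\Q)$ be their span. Fix a very ample class $H$. The $E_i$ cut out contracted curves on a general surface of $|H|$, so
\begin{equation}\label{negdef}
\text{the matrix }(H\cdot E_i\cdot E_j)\text{ is negative definite.}
\end{equation}

\subsection{A symplectic subquotient of the cohomology}
Let $\Lambda$ be the even part of $\ker N/(\ker N\cap\im N)$. Since $(\ker N)^\perp=\im N$, the Mukai pairing is non-degenerate on $\Lambda$. It is given there by $\int v^\vee w$, so it is skew-symmetric.

\begin{proposition}\label{reduction}
The space $\Lambda$ has dimension $2g$, and taking the component of degree $2$ gives a surjection $\Lambda\to\mathsf E$. Moreover, $H^*(X,\Q)$ has a $\Gamma(X)$-invariant filtration with one graded piece equal to $\Lambda$, such that $\Gamma(X)$ acts on all the other pieces through a finite group.
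\end{proposition}

\begin{proof}
The morphism $\pi$ is semismall away from the points $\pi(E_i)$. So the decomposition theorem reads
$$R\pi_*\Q[3]\simeq P_{-1}[1]\oplus P_0\oplus P_1[-1].$$
Here $P_0$ is perverse, $P_1=R^4\pi_*\Q$ is a skyscraper sheaf of total dimension $g$, and $P_{-1}$ is dual to $P_1$. The hard Lefschetz theorem holds for $L$ acting on $H^*(Y,P_0)$ \cite[Theorem 2.1.4]{dCM05}. Hence $L^3:H^0\to H^6$ and $L^2:H^1\to H^5$ are bijective, and the kernel of $L:H^2\to H^4$ has dimension $g$. This kernel contains $\mathsf E$, so it equals $\mathsf E$ by \eqref{negdef}.

Let $Q_r=\ker N^r/(\ker N^{r-1}+N\ker N^{r+1})$ be the space of Jordan blocks of $N$ of size $r$. The cohomology has a filtration, invariant under the centralizer of $N$, whose graded pieces are $r$ copies of $Q_r$ for each $r$. By the above,
$$Q_4=H^0,\quad Q_3=H^1,\quad Q_2=\ker(L^2|_{H^2})/\mathsf E,\quad Q_1=\ker(L|_{H^3})\oplus\Lambda,$$
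and $\Lambda$ is the sum of $\mathsf E$ in degree $2$ and of a space of dimension $g$ in degree $4$.

Each of the four pieces other than $\Lambda$ lies in a single degree $k$, so $\Gamma(X)$ preserves its Hodge decomposition. It also preserves a lattice and the pairing $\langle v,N^{r-1}w\rangle$. This pairing is a multiple of $\int v\,w\,L^{3-k}$, and is non-degenerate.

The maps $L^{4-k}:H^k\to H^{8-k}$ are surjective. So the primitive $(p,q)$-spaces of $L$ are the limits of those of the ample classes $L+tH$ as $t\to0^+$. The Hodge-Riemann form on each $(p,q)$-part of our four pieces is therefore semidefinite, and being non-degenerate, it is definite. Hence $\Gamma(X)$ acts on these pieces through a finite group.
\end{proof}

A spherical object $G$ satisfies $Nv(G)=0$. So it has rank zero, $c_1(G)\in\mathsf E$, and it has a class in $\Lambda$. Our main task is to show that these classes span $\Lambda$.

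\subsection{Spherical objects and reflections}
We will run minimal model programs over $Y$. All their small steps are flops. Such sequences of flops terminate, and they preserve smoothness \cite[Chapter 6]{KM}. A flop induces a derived equivalence, which away from the flopped curves is the identity up to a line bundle \cite{Br02}. On the first Chern classes of objects of rank zero, it thus acts by strict transform. Therefore the subspace
$$W:=\operatorname{span}\{c_1(G)\mid G\text{ spherical}\}\subseteq\mathsf E$$
is unchanged by flops over $Y$.

\begin{lemma}\label{divisor}
Let $\phi:X\to Z$ be a birational morphism over $Y$ with $Z$ normal, and let $z\in Z$. Let $D$ be an effective divisor over $z$ such that $-D$ is $\phi$-nef and $R^0\phi_*\cO_X(-D)=\mathfrak m_z$. Then $\cO_D$ is spherical.
\end{lemma}

\begin{proof}
By Kawamata-Viehweg vanishing, $\cO_X$ and $\cO_X(-D)$ have no higher direct images. So $H^*(\cO_D)=\C$. The non-zero local $\mathcal Ext$ sheaves of $\cO_D$ with itself are $\cO_D$ in degree $0$ and $\cO_D(D)\simeq\omega_D$ in degree $1$. Since $H^*(\omega_D)=\C[-2]$, the result follows.
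\end{proof}

\begin{corollary}\label{positive}
For each point $y\in Y$, the divisor
$$D_y=\sum_{\pi(E_i)=y}\ord_{E_i}(\mathfrak m_y)\,E_i$$
belongs to $W$.
\end{corollary}

\begin{proof}
We may assume $D_y\neq0$. The pull-back of the system of hyperplane sections of $Y$ through $y$ has fixed part $D_y$. Let $A$ be a general member of its moving part, so that $A\equiv-D_y$ over $Y$. Run a $(K_X+\epsilon A)$-minimal model program over $Y$. No divisor is contracted, since a divisor covered by $A$-negative curves would be fixed. So $-D_y$ becomes nef over $Y$ after finitely many flops. The direct image of $\cO(-D_y)$ is a proper ideal containing $\mathfrak m_y$, and Lemma \ref{divisor} applies.
\end{proof}

To produce more spherical objects, we attach a reflection to each divisor contracted to a curve. For a smooth ruled surface, such functors are due to Horja \cite{Ho} and Szendr\H{o}i \cite{Sz}. We make no assumption on the divisor or on the curve; a local example of Brown and Wemyss in which the curve is singular is reported in \cite[Section 3]{Lu}.

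\begin{lemma}\label{reflection}
Let $\phi:X\to Z$ be the contraction over $Y$ of an extremal ray $\R_{\geq0}[\ell]$, and assume that it maps a divisor $E$ onto a curve. There is an autoequivalence $s$ of $\D^b(X)$ with the following property. If $G$ has support different from $X$ and $c_1(G)\cdot\ell\neq0$, then $c_1(sG)-c_1(G)$ is a non-zero multiple of $E$.
\end{lemma}

\begin{proof}
The fibres of $\phi$ have dimension at most one and $R\phi_*\cO_X=\cO_Z$. These are the hypotheses of \cite[Section 3]{Br02}, from which we recall the following facts.

There is a heart $\operatorname{Per}(X/Z)$ containing $\cO_X$, and containing $\mathcal C[1]$ for every sheaf $\mathcal C$ with $R\phi_*\mathcal C=0$. A \textit{perverse point sheaf} is a quotient of $\cO_X$ in this heart having the numerical class of a point. Each one is simple and supported on a fibre of $\phi$, and there are no non-zero maps between distinct ones. They have a fine projective moduli space over $Z$ \cite[Lemma 3.6, Theorem 3.8]{Br02}.

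Let $M$ be the reduced closure of $X\setminus E$ in this moduli space, and $\cP$ the universal object. As $M\to Z$ is a birational morphism of threefolds, $\dim M\times_ZM\le4$. By Theorem \ref{criterion}, $M$ is smooth and $\cP$ defines an equivalence $s:\D^b(M)\to\D^b(X)$.

This equivalence sends a general point to a point. So $M$ and $X$ are $K$-equivalent (\cite{Ka02}, see \cite[Remark 4.3]{Ue}), and hence isomorphic in codimension one. The only exceptional divisor of $M\to Z$ is thus the strict transform of $E$. Since $Z$ is $\Q$-factorial, $-E$ is ample over $Z$ on both $X$ and $M$. It follows that $M\simeq X$ over $Z$, and we view $s$ as an autoequivalence. Over $X\setminus E$ it is the tensor product with a line bundle, so $c_1(sG)-c_1(G)$ is a multiple of $E$.

It remains to see that this multiple is not zero. Take $\ell$ to be an irreducible contracted curve. Then $\ell\simeq\PP^1$, and $A:=\cO_\ell(-1)[1]$ lies in $\operatorname{Per}(X/Z)$. We have $\Hom(\cP_m,A)\subseteq\Hom(\cO_X,A)=0$. By Serre duality,
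$$\Ext^i(s^{-1}A,\cO_m)=\Ext^i(A,\cP_m)=0\quad\text{unless }0\le i\le2.$$
So $s^{-1}A$ is represented by a complex of vector bundles in degrees $-2,-1,0$. Its support lies in a fibre of $\phi$, which has codimension at least $2$. By the acyclicity lemma, $s^{-1}A$ is a sheaf of pure dimension one. Its cycle is numerically $a\ell$ for some $a>0$. Riemann-Roch now gives
$$c_1(sG)\cdot\ell=\chi(sG,A)=\chi(G,s^{-1}A)=-a\,c_1(G)\cdot\ell.$$
Hence $c_1(sG)\ne c_1(G)$.
\end{proof}

\begin{proposition}\label{span}
The classes of spherical objects span $\Lambda$.
\end{proposition}

\begin{proof}
We first show that $W=\mathsf E$. Suppose that $I=\{i\mid E_i\notin W\}$ is not empty. By Corollary \ref{positive}, $W$ contains a divisor $\sum_{i=1}^g a_iE_i$ with all $a_i>0$. So it contains $D=\sum_{i\in I}a_iE_i$.

Run a $(K_X+\epsilon D)$-minimal model program over $Y$. By the negativity lemma, a non-zero effective exceptional divisor is never nef over $Y$. So, after replacing $X$ by the result of finitely many flops, we reach a divisorial contraction of a ray $\R_{\ge0}[\ell]$ with $D\cdot\ell<0$. The contracted divisor is some $E_i$ with $i\in I$.

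If $E_i$ is mapped to a point, then $\cO_{E_i}$ is spherical by Lemma \ref{divisor}, so $E_i\in W$. Suppose that it is mapped to a curve. Since $D\in W$ and $D\cdot\ell\neq0$, some spherical object $G$ has $c_1(G)\cdot\ell\ne0$. Its support is not $X$, because $K_X\not\equiv0$. By Lemma \ref{reflection}, $E_i$ is a multiple of $c_1(sG)-c_1(G)$, which lies in $W$. Both cases contradict $i\in I$.

So the span of the spherical classes in $\Lambda$ surjects onto $\mathsf E$. This span is stable under multiplication by $\exp(H)$, hence by $H$. As $[\mathrm{pt}]$ is zero in $\Lambda$, it contains the classes $H\cdot E_i$. By \eqref{negdef}, they form a basis of the kernel of $\Lambda\to\mathsf E$.
\end{proof}

\subsection{The Zariski closure}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\Sigma\subseteq\Lambda$ be the set of non-zero classes of spherical objects. Join $\delta,\delta'\in\Sigma$ by an edge when $\langle\delta,\delta'\rangle\ne0$, and consider the spans $\Lambda_\alpha$ of the connected components of this graph. They are pairwise orthogonal, and they generate $\Lambda$ by Proposition \ref{span}. So they are non-degenerate, and
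$$\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_s.$$
Write $\dim\Lambda_\alpha=2g_\alpha$. The group $\Gamma(X)$ preserves $\Sigma$, so it permutes the $\Lambda_\alpha$. We obtain a homomorphism $\mathbf G\to\prod_\alpha\Sp(\Lambda_\alpha)$, whose kernel is unipotent by Proposition \ref{reduction}.

We show that the twists have dense image, by the classical argument for vanishing cycles (compare \cite[Section 4.4]{De}). Identify $\mathfrak{sp}(\Lambda)$ with $\Sym^2\Lambda$. Let $\mathfrak g$ be the Lie algebra of the Zariski closure of the group generated by the twists. It contains $\delta^2$ for each $\delta\in\Sigma$. If $\delta$ and $\delta'$ are joined by an edge, it contains $\delta\delta'$, which is proportional to $[\delta^2,\delta'^2]$. Along a path $\delta_0,\dots,\delta_k$, the bracket $[\delta_0\delta_{k-1},\delta_k^2]$ is a non-zero multiple of
$$\langle\delta_{k-1},\delta_k\rangle\,\delta_0\delta_k+\langle\delta_0,\delta_k\rangle\,\delta_{k-1}\delta_k.$$
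By induction, $\delta_0\delta_k\in\mathfrak g$. Hence $\mathfrak g$ contains every $\Sym^2\Lambda_\alpha$, and $\mathbf G/\mathbf U\simeq\prod_\alpha\Sp(\Lambda_\alpha)$.

By Proposition \ref{reduction}, the eigenvalues of $\varphi^H$ of modulus $>1$ all come from $\Lambda$. As $\Lambda$ is symplectic of dimension $2g$, there are at most $g$ of them. Finally, a Zariski dense subgroup of $\prod_\alpha\Sp_{2g_\alpha}(\R)$ contains an $\R$-regular element \cite{Pr}. Such an element has no eigenvalue of modulus $1$ on $\Lambda$, so it has exactly $g$ eigenvalues of modulus $>1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It remains to treat the case where $\pi$ is birational and not semismall. Then $X$ is a threefold and $g\ge1$. By Proposition \ref{span}, two spherical objects have non-zero Euler pairing, and Lemma \ref{twospheres} applies.
\end{proof}

\begin{example}
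Let $Y\subseteq\PP^4$ be a hypersurface of degree at least $6$, whose only singularity is an ordinary triple point, and let $X$ be the blow-up of this point. Then $X$ is minimal of general type and $g=1$. So $\mathbf G/\mathbf U\simeq\mathrm{SL}_2$, although $\Aut(X)$ is finite. Unlike in \cite[Theorem 1.3]{Ma}, the spectral radii are not those of automorphisms.
\end{example}

\begin{remark}
For arbitrary threefolds, $\rho(\varphi^H)>1$ puts no restriction on the birational class. Blow up a point on any threefold, then a smooth conic in the exceptional plane. The strict transform $P\simeq\PP^2$ has normal bundle $\cO(-3)$, and Lemma \ref{twospheres} applies to $\cO_P$ and $\cO_P(1)$.
\end{remark}

\section{The case of surfaces}\label{secsurf}

Let $S$ be a smooth projective surface, and let $\mathsf R\subseteq H^2(S,\Q)$ be the span of its $(-2)$-curves. Condition (c) of Theorem \ref{surfaces} says that $\mathsf R$ is not negative semidefinite. We begin by extending the formula of \cite[Theorem 1.3]{Ma} to all autoequivalences of the surfaces which satisfy neither (a) nor (c).

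\begin{proposition}\label{formula}
Assume that $S$ satisfies neither \textup{(a)} nor \textup{(c)}. For every autoequivalence $\varphi$ there is $f\in\Aut(S)$ with $\rho(\varphi^H)=\rho(f^*)$.
\end{proposition}

\begin{proof}
Since (a) fails, $\varphi$ sends a general point to a shifted point and induces a $K$-equivalence of $S$ \cite[Theorem 1.1, Remark 4.3]{Ue}. On a surface, this is an automorphism. Up to a shift, we can thus write $\varphi=f^*\circ\psi$, where $f\in\Aut(S)$ and $\psi(\cO_x)\simeq\cO_x$ for all $x$ in a dense open set $U$. Let $\cP$ be the kernel of $\psi$.

Let $x\notin U$ and $G=\psi(\cO_x)$. We have $G\otimes\omega_S\simeq G$ and $K_S\not\equiv0$, so $\dim\Supp G\le1$. We claim that every irreducible curve $C\subseteq\Supp G$ is a $(-2)$-curve. The argument is of the same kind as those in \cite{Ue}.

Choose a smooth curve $T$ through $x$ which meets $U$, with local parameter $t$ at $x$. At the generic point of $\{x\}\times C$, the complex $\cP|_{T\times S}$ has cohomology of finite length, and $G$ is the cone of $t$ acting on it. So the alternating sum of the lengths of the $\cH^i(G)$ along $C$ is zero. In particular, $C$ lies in the support of at least two of these sheaves.

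For such an index $i$, let $A$ be the largest subsheaf of $\cH^i(G)$ supported on $C$, and let $A'$ be the quotient. Then $A\otimes\omega_S\simeq A$, which gives $K_S\cdot C=0$. Moreover $\Hom(A,A')=0=\Ext^2(A',A)$. Under these two vanishings, Mukai's lemma \cite[Section 2]{Mu87} gives
$$\ext^1(\cH^i(G),\cH^i(G))\ge\ext^1(A,A)=2\dim\Hom(A,A)+c_1(A)^2.$$
If $C^2\ge0$, the right-hand side is at least $2$, for two values of $i$. But on a surface, the column $p=1$ of the spectral sequence
$$E_2^{p,q}=\bigoplus_i\Ext^p(\cH^i(G),\cH^{i+q}(G))\Rightarrow\Ext^{p+q}(G,G)$$
survives, so $\sum_i\ext^1(\cH^i(G),\cH^i(G))\le\ext^1(G,G)=2$. Hence $C^2<0$, and the claim follows from adjunction.

The support of $\cP$ thus has dimension $2$, and its cycle is $\Delta+\sum_jm_j\,C'_j\times C_j$, where the $C_j$ are $(-2)$-curves. So $\psi^H$ preserves the filtration by degree. Its graded action is the identity on $H^k$ for $k\ne2$, and is $a\mapsto a+\sum_jm_j(a\cdot C_j')C_j$ on $H^2$. The graded actions of $\varphi^H$ and $f^*$ therefore preserve $\mathsf R$ and agree modulo $\mathsf R$.

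By Lemma \ref{graded}, both act on $\mathsf R$ by isometries preserving a lattice. As $\mathsf R$ is negative semidefinite, its radical has dimension at most one by the Hodge index theorem. So all their eigenvalues on $\mathsf R$ are roots of unity, and $\rho(\varphi^H)=\rho(f^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
By the Gromov-Yomdin theorem, the topological entropy of an automorphism $f$ is $\log\rho(f^*)$. So (b) is sufficient, and by Proposition \ref{formula} one of (a), (b), (c) is necessary. Condition (a) is sufficient by Proposition \ref{fibration}.

Assume (c). Choose $(-2)$-curves $C_1,\dots,C_k$ whose span $\mathsf R'$ contains a class $D$ with $D^2>0$. By the Hodge index theorem, $\mathsf R'$ is non-degenerate. The twists $T_{\cO_{C_i}}$ preserve the filtration by degree, and their graded actions on $H^2$ are the reflections in the $C_i$ \cite[Section 4]{Ma}.

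The group generated by these reflections in $\GL(\mathsf R')$ is infinite. Indeed, it preserves each half of the positive cone. If it were finite, averaging $D$ would give a non-zero vector of $\mathsf R'$ orthogonal to all the $C_i$. So some $C_j$ has an infinite orbit, and this orbit contains a class $\beta$ with $|\beta\cdot C_i|\ge3$ for some $i$. The product of the reflections in $\beta$ and $C_i$ has trace $(\beta\cdot C_i)^2-2\ge7$ on the plane they span. Hence (c) is sufficient.

For the last assertion, case (a) follows from the classification of surfaces and case (b) from \cite{Ca}. In case (c), a nef class orthogonal to all $(-2)$-curves is orthogonal to $D$, hence numerically trivial. Applying this to the pull-back of an ample class by the Albanese morphism gives $h^1(\cO_S)=0$. So $S$ is rational if $\kappa(S)=-\infty$.

If $\kappa(S)\ge0$, let $\sigma:S\to S_0$ be the minimal model, and write $K_S=\sigma^*K_{S_0}+E$. A $(-2)$-curve $C$ is either contracted by $\sigma$ or satisfies $E\cdot C\ge0$. In both cases $\sigma^*K_{S_0}\cdot C=0$. So $K_{S_0}\equiv0$, and $S_0$ is a $K3$ or Enriques surface.
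\end{proof}

\end{document}
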